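\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
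\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Convention}
\newenvironment{proof*}{\noindent{\bf Proof.}}{\qed\medskip}
\newenvironment{vproof}[1]{\noindent{\bf Proof #1}}{\qed\medskip}

\title{On the existence of breathers with compact support for the saturated nonlinear Schr\"odinger equation with a Kerr term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation $\vi u_t+\Delta u=a\,U+\kappa|u|^2u$ in $\R^N$, where $U=u/|u|$ is the saturated nonlinearity, $a>0$, and $\kappa$ is any nonzero real number. In every dimension we construct breathers with compact support. These are solutions which exist for all time, without any source term, whose modulus is periodic in time and whose support is a ball of nonconstant radius. They accumulate at almost every member of a branch of small compactly supported solitons. Hence these solitons are not asymptotically stable, and the resolution into solitons and radiation fails. The construction is a small divisor problem with a free boundary on which the linearized equation is singular. It is carried out by a Nash--Moser iteration.
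\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 35Q55 (35B10, 35R35, 37K55)}}
{\let\thefootnote\relax\footnotetext{Keywords: Schr\"odinger equation, saturated nonlinearity, compact support, breathers, free boundary, small divisors}}

\tableofcontents

\section{Introduction}

This paper is concerned with the conservative Schr\"odinger equation
\begin{gather}
\label{nls}
\begin{cases}
\vi\dfrac{\partial u}{\partial t}+\Delta u=a\,U+\kappa|u|^2u, \text{ in } \R\times\R^N, \medskip\\
U=\dfrac{u}{|u|}, \text{ almost everywhere in } \{u\neq0\},
\end{cases}
\end{gather}
where $N\ge1$, $a>0$ and $\kappa\in\R\setminus\{0\}$. Its right-hand side combines the saturated term studied by B\'egout and D\'iaz~\cite{BD} with the usual Kerr term of nonlinear optics, which may be focusing or defocusing, and arbitrarily weak.

For smooth nonlinearities, unique continuation prevents a nontrivial solution from keeping a compact support (Bourgain~\cite{Bo}, Kenig, Ponce and Vega~\cite{KPV}). Non-Lipschitz terms escape this obstruction. For elliptic problems this goes back to H.~Brezis~\cite{Br}. Rosenau and Kashdan~\cite{RK} used sublinear forces to produce compact patterns for Klein--Gordon and Schr\"odinger equations, and followed their evolution numerically. B\'egout and D\'iaz obtained compactly supported standing waves by local energy methods, for sublinear terms in~\cite{BD12} and for the saturated term in~\cite{BD}. The support of a standing wave is fixed. To obtain a support which changes, they constructed self-similar solutions in~\cite{BD14,BD25}. These are driven by an external source, and they vanish identically when there is no source and $a$ is real (\cite[Remark~2.5]{BD25}).

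It is then natural to ask whether the equation alone can keep a solution compactly supported forever, while the size of the support varies. One may ask, more generally, whether solitary waves are the only states which never radiate. For smooth equations this is expected to be so, apart from exceptional cases such as the integrable cubic equation on the line (Satsuma and Yajima~\cite{SY}). This expectation underlies the soliton resolution conjecture (see Tao~\cite{Ta}). The reason is that the harmonics of an internal oscillation fall in the continuous spectrum and carry its energy away (Sigal~\cite{Si}, Soffer and Weinstein~\cite{SW}).

We show that the saturated term suppresses this loss completely. The following statement is a consequence of Theorem~\ref{thmmain} below.

\begin{thm}
\label{thmA}
Let $N\ge1$, $a>0$ and $\kappa\in\R\setminus\{0\}$. There exists $R_\star>0$ such that, for any $R_0\in(0,R_\star)$, equation~\eqref{nls} has a solitary wave $e^{-\vi\mu t}S(x)$ with $S\ge0$ and $\supp S=\overline B(0,R_0)$. For almost every $R_0\in(0,R_\star)$, there exist solutions $u_n\in W^{2,\infty}(\R\times\R^N)$ to~\eqref{nls}, numbers $T_n>0$, $\theta_n\in\R$, and smooth, nonconstant, $T_n$-periodic functions $R_n$ such that
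\begin{gather*}
u_n(t+T_n)=e^{\vi\theta_n}u_n(t) \quad\text{and}\quad \supp u_n(t)=\overline B(0,R_n(t)), \quad\text{for any } t\in\R,\\
\sup_{t\in\R}\Big(|R_n(t)-R_0|+\inf_{\theta\in\R}\|u_n(t)-e^{\vi\theta}S\|_{W^{1,\infty}(\R^N)}\Big)\xrightarrow[n\to\infty]{}0.
\end{gather*}
\end{thm}

As far as we know, no such solution was available, in any dimension, for a translation invariant semilinear Schr\"odinger equation. The closest objects are the explicit oscillons of the one-dimensional signum-Gordon wave equation (Arod\'z, Klimas and Tyranowski~\cite{AKT}), for which the speed of propagation is finite from the outset. The ``compact breathers'' of the degenerate equation in Harrop-Griffiths and Marzuola~\cite{HM} are standing waves.

We use the strategy of Craig and Wayne~\cite{CW} for periodic solutions, with separated small divisors (see also Berti and Bolle~\cite{BB}), and Newton's method with an approximate inverse (Zehnder~\cite{Ze}). Small divisors and free boundaries have been treated together for water waves (Iooss, Plotnikov and Toland~\cite{IPT}, Baldi, Berti, Haus and Montalto~\cite{BBHM}). From that theory we borrow the reparametrization of time and the use of a physical parameter to avoid resonances.

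The specific difficulty here is that the linearized equation contains the potential $1/|u|$, which blows up as the inverse square of the distance to a moving boundary. Three observations overcome it. First, after a lens transform, the singular part of this potential does not depend on time or on the parameter. Second, the high eigenfunctions do not concentrate at the boundary. Hence all the high frequencies move with the parameter at nearly the same speed, and we prove that this speed is nonzero in every dimension. Third, the symmetries of the equation turn a solution of a linear Dirichlet problem into a displacement of the free boundary, up to a quadratic error. This is a form of Alinhac's good unknown~\cite{Al}.

The paper is arranged as follows. The main result is stated in Section~\ref{secsb}. Section~\ref{secmod} states the spectral properties of the solitons, and Section~\ref{secball} the linear results in a fixed ball. The proofs are given in Sections~\ref{secmodp}, \ref{secballp} and~\ref{secsbp}. Section~\ref{secapp} draws the consequences for the long time behavior.

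We end with some notations. We identify $\C$ with $\R^2$. All spaces are real, and $\langle f,g\rangle=\Re\int f\overline g$. We write $B$ for the open unit ball of $\R^N$, and for $y\in\overline B$,
\begin{gather*}
r=|y|,\qquad \rho=\frac{1-r^2}2.
\end{gather*}
All functions of $y$ are radial (even, if $N=1$), and ``smooth'' means $C^\infty$ up to the boundary. We set $\T=\R/2\pi\mathbb Z$, and we call $Z(\tau,y)$ \emph{reversible} if $Z(-\tau,y)=\overline{Z(\tau,y)}$. Let $j=j_N$ be the Bessel-type function defined by
\begin{gather*}
j''+\frac{N-1}xj'+j=0,\qquad j(0)=1,\quad j'(0)=0.
\end{gather*}
We denote by $x_0<x_1$ the first positive zeros of $j$ and $j'$, and we set $c=-j(x_1)>0$. The function $j$ decreases on $[0,x_1]$. Finally, we recall Hardy's inequality $\|f/\rho\|_{L^2(B)}\le C\|\nabla f\|_{L^2(B)}$ on $H^1_0(B)$, and the resolvent estimate in $\R^N$ (Agmon~\cite[Appendix~A]{Ag}): if $f$ is supported in $\overline B$ and $\lambda\ge1$, then
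\begin{gather}
\label{agmon}
\|(-\Delta-\lambda-\vi0)^{-1}f\|_{L^2(B)}\le C\lambda^{-\frac12}\|f\|_{L^2(B)}.
\end{gather}

\section{Solitons and breathers}
\label{secsb}

If $u$ is a solution to
\begin{gather}
\label{nlsg}
\vi u_t+\Delta u=U+\gamma|u|^2u,
\end{gather}
with $\gamma=\kappa a^2R_0^6$, then $aR_0^2\,u(t/R_0^2,x/R_0)$ is a solution to~\eqref{nls}. So we may fix the radius of the soliton to be $1$ and use $\gamma$ as the parameter.

\begin{defi}
\label{defsol}
Following~\cite{BD}, a \emph{saturated section} associated to $u$ is a function $U$ such that $|U|\le1$ and $U=u/|u|$ almost everywhere in $\{u\neq0\}$. A \emph{global solution} is a function $u\in W^{2,\infty}(\R\times\R^N)$ which satisfies~\eqref{nlsg} almost everywhere, for some saturated section. It is a \emph{breather with compact support} if there exist $T>0$, $\theta\in\R$ and a smooth, positive, nonconstant, $T$-periodic function $R$ such that
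\begin{gather*}
u(t+T)=e^{\vi\theta}u(t) \quad\text{and}\quad \{u(t)\neq0\}=B(0,R(t)),\quad\text{for any } t\in\R,
\end{gather*}
and if $u$ is smooth on $\{|x|\le R(t)\}$.
\end{defi}

\begin{prop}[\textbf{Solitons}]
\label{propQ}
There exist $\gamma_0>0$ and a smooth map $\gamma\mapsto(Q_\gamma,\mu_\gamma)\in C^\infty(\overline B;\R)\times\R$, defined for $|\gamma|\le\gamma_0$, such that
\begin{gather}
\label{eqQ}
\Delta Q_\gamma+\mu_\gamma Q_\gamma=1+\gamma Q_\gamma^3 \text{ in } B,\qquad
Q_0=\frac{j(x_1r)+c}{c\,x_1^2},\qquad \mu_0=x_1^2.
\end{gather}
The functions $Q_\gamma/\rho^2$ and $(Q_\gamma-Q_0)/\rho^4$ are smooth in $(\gamma,y)$. The first one is positive on $\overline B$ and equals $\frac12$ on $\partial B$.
\end{prop}

We shall write $Q=Q_\gamma$ and $\mu=\mu_\gamma$. When $Q$ is extended by $0$, the function $e^{-\vi\mu t}Q$ is a global solution. The profile $Q_0$ is the extremal of Nash's inequality found by Carlen and Loss~\cite{CL}.

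\begin{thm}[\textbf{Breathers}]
\label{thmmain}
Let $N\ge1$. There exist an interval $\cI=[-\gamma_\star,\gamma_\star]$ with $\gamma_\star>0$, a smooth function $\Lambda:\cI\to(0,\infty)$ and $C>0$ with the following property. For any small $\delta>0$ there exists $\eps_0>0$ such that, for any $\eps\in(0,\eps_0)$, there is a closed set $\cC\subset\cI$ with $|\cI\setminus\cC|\le C\delta$ on which the following holds. For any $\gamma\in\cC$, equation~\eqref{nlsg} has a radial breather with compact support $u$, and for any $t\in\R$,
\begin{gather}
\label{main1}
\Big|R(t)-1-\eps\cos\frac{2\pi t}T\Big|\le C\eps^\frac43,\qquad \Big|\frac{2\pi}T-\Lambda(\gamma)\Big|\le C\eps^\frac13,\qquad
\inf_{\theta\in\R}\|u(t)-e^{\vi\theta}Q_\gamma\|_{W^{1,\infty}(\R^N)}\le C\eps.
\end{gather}
\end{thm}

\begin{rmk}
The role of the Kerr term is to break the scaling invariance, so that the size of the soliton becomes a genuine parameter. We do not know whether $\gamma=0$ belongs to one of the sets $\cC$. Thus the case $\kappa=0$ of Theorem~\ref{thmA} is left open.
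\end{rmk}

\section{Internal modes}
\label{secmod}

The linearization of~\eqref{nlsg} at the soliton involves the operators
\begin{gather*}
L_\pm=-\Delta+V_\pm,\qquad V_+=3\gamma Q^2-\mu,\qquad V_-=\frac1Q+\gamma Q^2-\mu.
\end{gather*}
By Hardy's inequality, they define self-adjoint operators on radial functions, with form domain $H^1_0(B;\R)$ and compact resolvent. We have $L_-Q=0$. Since $j(x_1)\neq0$, we may reduce $\gamma_0$ so that $L_+$ is invertible. By Proposition~\ref{propQ}, both $\partial_\gamma V_+$ and $\partial_\gamma V_-$ are smooth on $\overline B$, although $V_-$ is singular. For $\lambda>0$, we set
\begin{gather*}
\cM(\lambda)=\begin{pmatrix}L_+&-\lambda\\-\lambda&L_-\end{pmatrix},\qquad
E_\lambda=\frac{(b_\lambda,b_\lambda)}{\sqrt2},\qquad b_\lambda=\frac{j(\sqrt\lambda\,r)}{\|j(\sqrt\lambda\,r)\|_{L^2(B)}},\\
\beta=\frac12\int_0^1\partial_\gamma(V_++V_-)_{|\gamma=0}\dd r.
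\end{gather*}

\begin{thm}[\textbf{Nondegeneracy}]
\label{thmbeta}
We have $\beta<0$ if $N=1$, and $\beta>0$ if $N\ge2$.
\end{thm}

\begin{thm}[\textbf{High modes}]
\label{thmmod}
For any small $\eta>0$, there exist $\lambda_\star\ge4$ and $\gamma_\star\in(0,\gamma_0]$ such that the following holds for $\gamma\in\cI=[-\gamma_\star,\gamma_\star]$ and $\lambda,\lambda'\ge\lambda_\star$.
\begin{enumerate}
\item
\label{mod1}
$\cM(\lambda)$ has at most one eigenvalue in $[-\lambda^\frac14,\lambda^\frac14]$. It is simple, and it has a unit eigenvector at distance at most $\eta$ from $E_\lambda$ in $L^2(B)^2$.
\item
\label{mod2}
$|\langle\partial_\gamma\cM(\lambda)E_\lambda,E_\lambda\rangle-\beta|\le\eta$. If $|\lambda-\lambda'|\le1$, then $\|E_\lambda-E_{\lambda'}\|_{L^2}\le\eta$.
\item
\label{mod3}
If $4\le|\lambda-\lambda'|\le\frac12\lambda^\frac14$, then at most one of $\cM(\lambda)$ and $\cM(\lambda')$ has an eigenvalue in $(-1,1)$.
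\item
\label{mod4}
There is a smooth $\Lambda:\cI\to[\lambda_\star+1,\infty)$, with $|\Lambda'-\beta|\le C(N)\eta$, such that the kernel of $\cM(\Lambda(\gamma))$ is spanned by a pair $(p_\star,q_\star)$ satisfying
\begin{gather*}
\partial_rp_\star(1)=-1,\qquad \int_Bp_\star q_\star\dd y>0.
\end{gather*}
The functions $p_\star/\rho$ and $q_\star/\rho^2$ are smooth, and Lipschitz in $\gamma$ in every $C^n(\overline B)$.
\end{enumerate}
\end{thm}

\section{The problem in a fixed ball}
\label{secball}

Let $\omega>0$ and $\tau=\omega s$, so that the subscript $s$ stands for $\omega\partial_\tau$. Let $\alpha$ and $\nu$ be real even functions on $\T$, and let $w$ be reversible on $\T\times\overline B$. We use the lens transform
\begin{gather}
\label{lens}
R=e^\alpha,\qquad t=\int_0^sR^2\dd s',\qquad x=Ry,\qquad
u(t,x)=R^2\exp\Big(\frac\vi4\alpha_sr^2-\vi\int_0^s\nu\dd s'\Big)w(\tau,y).
\end{gather}
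Set $N_\star=2+\frac N2$ and $\Sigma=\alpha_{ss}-\alpha_s^2$. Where $w\neq0$, equation~\eqref{nlsg} becomes $\cF=0$, with
\begin{gather}
\label{defF}
\cF(w,\alpha,\nu,\omega)=\vi w_s+\Delta w-\frac w{|w|}+Ww,\qquad
W=\nu+\vi N_\star\alpha_s-\frac14\Sigma\,r^2-\gamma e^{6\alpha}|w|^2.
\end{gather}
We have $\cF(Q,0,\mu,\omega)=0$ for any $\omega$. Our unknown is the smooth quadruple $X=(\zeta,\hat\alpha,\hat\nu,\omega)$, where
\begin{gather}
\label{ansatz}
w=Q+\eps\rho^4\zeta,\qquad \alpha=\eps\hat\alpha,\qquad \nu=\mu+\eps\hat\nu,\qquad
\Phi(X)=\frac{\cF(w,\alpha,\nu,\omega)}{\eps\rho^2}.
\end{gather}
Let $\cL$ be the derivative of $\cF$ with respect to $w$. We define $\cA$ and $A$ by
\begin{gather}
\label{defA}
\cL Z=-e^{-N_\star\alpha}\cA\big(e^{N_\star\alpha}Z\big),\qquad
\cA Z=-\vi\omega Z_\tau+L_+\Re(Z)+\vi L_-\Im(Z)+AZ.
\end{gather}
The conjugation removes the term $\vi N_\star\alpha_s$, and the nonlinear terms of $\cF$ are gradients with respect to $w\in\R^2$. So $A=A(\tau,y)$ is a real symmetric $2\times2$ matrix. It preserves reversibility.

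The choice of the power $\rho^4$ has an essential consequence. We have $w/Q=1+\eps Q\zeta\,(\rho^2/Q)^2$. So if $f$ is smooth near $1\in\C$, Taylor's formula shows that $(f(w/Q)-f(1))/(\eps Q)$ is a smooth function of $(\eps,\gamma,y,\zeta)$, as long as $\eps\zeta$ is small. We apply this to $z/|z|$ and to its differential, which is homogeneous of degree $-1$. The other terms are immediate, and we obtain:
\begin{gather}
\label{jet}
\begin{array}{c}
\Phi(X) \text{ and } \eps^{-1}A \text{ are smooth functions of } \eps,\ \gamma,\ y\in\overline B\\
\text{and of the derivatives of } X \text{ of order at most } 2, \text{ up to and including } \eps=0.
\end{array}
\end{gather}

\begin{con}
\label{conv}
We fix $\eta=\eta(N)$ in Theorem~\ref{thmmod}, small enough for~\eqref{transv} below. This determines $\cI$ and $\Lambda$. For a family $f=f_\gamma$ of smooth functions on $\T\times\overline B$ (or of numbers), indexed by a closed set $\cC\subset\cI$, we write
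\begin{gather*}
\|f\|_n=\sup_\gamma\|f_\gamma\|_{C^n}+\sup_{\gamma\neq\gamma'}\frac{\|f_\gamma-f_{\gamma'}\|_{C^n}}{|\gamma-\gamma'|}.
\end{gather*}
For $K\ge1$, the notation $f=O_K(b)$ means that $\|f\|_n\le C_nbK^n$ for every $n\ge0$. The constants $C_n$ in a conclusion may depend on $N$, on $\delta$ and on the constants in the hypotheses, but never on $K$, $b$, $\eps$ or $\cC$. The class $O_K(1)$ is stable under products and composition with smooth functions. A derivative costs a factor $K$, and so does the division by $\rho$ of a function which vanishes on $\partial B$. The letter $m$ denotes exponents which depend only on $N$.
\end{con}

Let $\cZ$ be the space of smooth reversible $Z$ such that $\Re(Z)/\rho$ and $\Im(Z)/\rho^2$ are smooth. Let
\begin{gather*}
Z_\star=p_\star\cos\tau-\vi q_\star\sin\tau\in\cZ,
\end{gather*}
and let $\Pi$ be the orthogonal projection on $\R Z_\star$. The reversible functions of $L^2(\T\times B)$ form the orthogonal sum of the spaces
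\begin{gather*}
\cX_l=\big\{p\cos l\tau-\vi q\sin l\tau;\ p,q\in L^2(B;\R)\big\},\qquad l\ge0.
\end{gather*}
The operator $\cA-A$ acts as $L_+$ on $\cX_0$, and as $\cM(l\omega)$ on $\cX_l\simeq L^2(B;\R)^2$ for $l\ge1$. In particular, $\cA$ is self-adjoint. For $l\ge2$, set
\begin{gather*}
J_l=\big\{k\ge2;\ |k-l|\le c_0l^\frac14\big\},\qquad c_0=\big(8\max\nolimits_\cI\Lambda+8\big)^{-1}.
\end{gather*}
Let $\cA_l$ be the compression of $\cA$ to $\bigoplus_{k\in J_l}\cX_k$, and let $d_l$ be the distance from $0$ to its spectrum.

\begin{thm}[\textbf{Small divisors}]
\label{thmdiv}
There exists $C=C(N)$ such that, for any small $\delta>0$, there is $\eps_\star>0$ with the following property. Let $(\omega,A)$ be a family indexed by $\cC$, with $A$ smooth, symmetric and preserving reversibility, such that $\|\omega-\Lambda\|_0+\|A\|_{12}\le\eps_\star$.
\begin{enumerate}
\item
\label{div1}
For any $l\ge2$, the set $\{\gamma\in\cC;\ d_l<2\delta l^{-2}\}$ has measure at most $C\delta l^{-\frac74}$.
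\item
\label{div2}
Assume that $d_l\ge\delta l^{-2}$ on $\cC$ for all $l\ge2$. For any smooth reversible $f$ vanishing on $\T\times\partial B$, there is a unique $Z\in\cZ$ such that $(\cA+\Pi)Z=f$, and $\|Z\|_{L^2}\le C(\delta)\|f\|_{C^4}$. If $f=O_K(1)$ and $\|A\|_{12+n}\le C_nK^n$ for all $n$, then $Z=O_K(K^m)$.
\end{enumerate}
\end{thm}

The solution $Z$ vanishes only to first order at the boundary, whereas~\eqref{ansatz} requires the fourth order. The next result removes this discrepancy by changing the radius, the phase and the time variable.

\begin{thm}[\textbf{Displacement of the free boundary}]
\label{thmdis}
Let $\eps\ge0$, with $\eps$, $\eps\zeta$ and $\omega-\Lambda$ small. Let $Z\in\cZ$ be such that $\cL Z/\rho^2$ is smooth. Then there is a variation $\cT Z=(\dot w,\dot\alpha,\dot\nu,\dot\omega)$, with the symmetries of $(w,\alpha,\nu,\omega)$ and with $\dot w/\rho^4$ smooth, such that
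\begin{gather*}
D\cF[\cT Z]=\cL Z+\rho^2\cE
\end{gather*}
for a smooth function $\cE$. If $\|X\|_{2+n}\le C_nK^n$ for all $n$, $Z=O_K(b)$ and $\Phi(X)=O_K(b')$, then $\cT Z=O_K(bK^m)$ and $\cE=O_K(\eps bb'K^m)$.
\end{thm}

\section{Internal modes: the proofs}
\label{secmodp}

\begin{vproof}{of Proposition~\ref{propQ}.}
Since $j(x_1)\neq0$, the number $x_1^2$ is not a radial Dirichlet eigenvalue of $B$. By the implicit function theorem and elliptic regularity, the equation in~\eqref{eqQ} with the condition $Q(1)=0$ has a solution which is smooth in $(\mu,\gamma,y)$, for $(\mu,\gamma)$ near $(x_1^2,0)$. For $\gamma=0$ it is $\mu^{-1}\big(1-j(\sqrt\mu\,r)/j(\sqrt\mu)\big)$. As $j''(x_1)=c\neq0$, its radial derivative at $r=1$ has a simple zero at $\mu=x_1^2$. So the condition $Q'(1)=0$ determines $\mu_\gamma$.

The equation then gives $Q_\gamma''(1)=1$, that is, $Q_\gamma/\rho^2=\frac12$ on $\partial B$. The quotient $Q_\gamma/\rho^2$ is positive for $\gamma=0$, hence for small $\gamma$. Finally, $Q_\gamma-Q_0$ has zero Cauchy data at $r=1$ and its Laplacian is $O(\rho^2)$. Therefore it is $O(\rho^4)$.
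\end{vproof}

\begin{vproof}{of Theorem~\ref{thmbeta}.}
We use the variable $x=x_1r$ and set $P=j+c$. At $\gamma=0$, write $\partial_\gamma\mu=c^{-2}x_1^{-4}\fm$ and $\partial_\gamma Q=c^{-3}x_1^{-8}\psi(x)$. Then $\psi=O((x_1-x)^4)$, and
\begin{gather}
\label{psi}
\psi''+\frac{N-1}x\psi'+\psi=P^3-\fm P,\qquad
c^2x_1^4\,\beta=\frac1{x_1}\int_0^{x_1}\Big(2P^2-\frac{c\,\psi}{2P^2}\Big)\dd x-\fm.
\end{gather}
We have $(x^{N-1}j')'=-x^{N-1}j$ and $\big(x^N(j^2+j'^2)+(N-2)x^{N-1}jj'\big)'=2x^{N-1}j^2$. So $\int_0^{x_1}jx^{N-1}\dd x=0$ and $\int_0^{x_1}j^2x^{N-1}\dd x=\frac12c^2x_1^N$. Multiplying the equation for $\psi$ by $jx^{N-1}$ and integrating, we get
\begin{gather}
\label{m}
\fm=3c^2+\frac2{c^2x_1^N}\int_0^{x_1}(3cj^3+j^4)x^{N-1}\dd x.
\end{gather}
If $N=1$, then $P=1+\cos x$, $\fm=\frac{15}4$ and $\psi=-\frac18(5P^2+P^3)$. Hence $\pi^4\beta=3+\frac38-\frac{15}4=-\frac38$. We now assume $N\ge2$ and argue in three steps.
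\medskip\\
{\bf Step~1.} $\psi\le0$.
\\
Let $\chi=-j'$, which is positive on $(0,x_1)$, and let $v=x^{N-1}(\chi\psi''-\chi'\psi')$. Differentiating the equations for $j$ and $\psi$, we find $v'=x^{N-1}\chi^2(\fm-3P^2)$. The last factor is increasing and $v(0)=v(x_1)=0$, so $v\le0$. Thus $\psi'/\chi$ is nonincreasing, and it tends to $0$ at $x_1$. It follows that $\psi'\ge0$, and so $\psi\le0$.
\medskip\\
{\bf Step~2.} With $I_n=\int_0^{x_0}j^nx^{N-1}\dd x$ and $\vartheta=2I_2/(c^2x_1^N)\le1$, we have
\begin{gather}
\label{mstar}
\frac2{x_1}\int_0^{x_1}P^2\dd x\ge\fm_\star:=\frac{\sqrt N}{x_1}\Big(\frac\pi2+4c+\pi c^2\Big),\\
\label{mup}
\fm\le3c^2+\vartheta\Big(\frac{18c}{N+6}+\frac{48}{(N+6)(N+8)}\Big).
\end{gather}
Since $j$ decreases on $[0,x_1]$, we have there
\begin{gather}
\label{jp}
-j'(x)=x^{1-N}\int_0^xj(z)z^{N-1}\dd z\ge\frac xNj(x).
\end{gather}
Hence $j''\ge-j/N$. By Sturm's comparison, $x_0\ge\frac\pi2\sqrt N$ and $j(x)\ge\cos(x/\sqrt N)$ on $[0,\frac\pi2\sqrt N]$. This gives~\eqref{mstar}. By~\eqref{jp} again, $(j-\frac x2j')'=\frac12(Nj'+xj)\le0$, so $j-\frac x2j'\le1$. Multiplying by $j^nx^{N-1}$ and integrating over $(0,x_0)$, we get $I_3\le\frac6{N+6}I_2$ and $I_4\le\frac8{N+8}I_3$. On $(x_0,x_1)$ we have $-c\le j\le0$, and therefore
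\begin{gather}
\label{neg}
3cj^3+j^4\le-2c|j|^3\le0.
\end{gather}
Now~\eqref{mup} follows from~\eqref{m}.
\medskip\\
{\bf Step~3.} $\fm<\fm_\star$. Together with~\eqref{psi}, \eqref{mstar} and Step~1, this gives $\beta>0$.
\\
Let first $N\ge5$. We use the recurrences $j_N'=-\frac xNj_{N+2}$ and $j_{N+2}-j_N=\frac{x^2}{N(N+2)}j_{N+4}$. By the first one, $x_1^2$ is the first Dirichlet eigenvalue of the unit ball of $\R^{N+2}$. The test function $1-r^2$ gives $x_1^2\le\frac12(N+2)(N+6)$, whence $(N+6)\sqrt N/x_1\ge3.9$. By the second one, and by~\eqref{jp} in dimension $N+4$,
\begin{gather*}
c=\frac{x_1^2\,j_{N+4}(x_1)}{N(N+2)}\le\frac{x_1^2\,e^{-x_1^2/(2N+8)}}{N(N+2)}\le\frac{2(N+4)}{eN(N+2)}\le\frac1N.
\end{gather*}
Therefore
\begin{gather*}
(N+6)(\fm_\star-\fm)\ge3.9\,\frac\pi2-3(N+6)c^2-2.4\,c-\frac{48}{N+8}\ge6.12-1.32-0.48-3.70>0.
\end{gather*}
For $N\le4$ we use the classical values below (see~\cite[Table~9.5]{AS}; for $N=3$, $\tan x_1=x_1$ and $c=-\cos x_1$). The errors are less than $10^{-5}$.
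\begin{gather*}
\begin{array}{c|ccc}
N&x_1&c&\fm_\star\\ \hline
2&3.83171&0.40276&>1.36\\
3&4.49341&0.21723&>0.99\\
4&5.13562&0.13228&>0.83
\end{array}
\end{gather*}
For $N=4$, \eqref{mup} with $\vartheta\le1$ gives $\fm<0.70$. For $N=3$ we have $I_2=\frac\pi2$, so $\vartheta<0.74$ and $\fm<0.83$.

For $N=2$, the alternating series of $j=J_0$ gives $j\le(1-x^2/8)^2$ on $[0,x_0]\subset[0,\sqrt8]$. So $I_3\le\frac47$ and $I_4\le\frac49$. From $x_0=2.40483$ and $J_1(x_0)=0.51915$, we get $I_1=x_0J_1(x_0)<1.2486$ and $I_2=\frac12I_1^2<0.7796$, while $\frac12c^2x_1^2>1.1907$. Since $\int_{x_0}^{x_1}|j|x\dd x=I_1$, the Cauchy--Schwarz inequality yields
\begin{gather*}
\int_{x_0}^{x_1}|j|^3x\dd x\ge\frac{(\frac12c^2x_1^2-I_2)^2}{I_1}>0.135.
\end{gather*}
By~\eqref{m} and~\eqref{neg}, $\fm\le3c^2+\big(\frac{12}7c+\frac49-0.27c\big)/1.1907<1.35$.
\end{vproof}

\begin{lem}[\textbf{Regularity}]
\label{lemreg}
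Let $n\ge0$, $Z=p+\vi q\in H^1_0(B)\cap H^n(B)$ and $F=L_+p+\vi L_-q\in H^n(B)$. If $n\ge1$, assume also that $F\in H^1_0(B)$. Then, uniformly in $\gamma$,
\begin{gather*}
\|Z\|_{H^{n+1}(B)}\le C_n\big(\|F\|_{H^n(B)}+\|Z\|_{H^n(B)}\big).
\end{gather*}
If $n\ge1$, then $\vphi=q/Q\in H^n(B)$, and with $f=L_-q$,
\begin{gather}
\label{phip}
r^{N-1}Q(r)^2\vphi'(r)=\int_r^1z^{N-1}Q(z)f(z)\dd z.
\end{gather}
\end{lem}

\begin{proof*}
For $n=0$ it suffices to test with $Z$, since $V_\pm\ge-C$. Let $n\ge1$. The estimate of $p$ is the classical one. Since $L_-Q=0$, the left-hand side of~\eqref{phip}, which equals $r^{N-1}(Qq'-Q'q)$, has derivative $-r^{N-1}Qf$. It tends to $0$ along a sequence $r\to1$, because $q\in H^1_0(B)$. This proves~\eqref{phip}.

Use the variable $x=1-r\in(0,\frac12)$. Since $f$ vanishes at $x=0$ and $Q/x^2$ is smooth and positive, \eqref{phip} may be written
\begin{gather*}
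\partial_x\vphi(x)=h_1(x)\int_0^1z^3(h_2f_1)(zx)\dd z,\qquad f_1(x)=\frac{f(x)}x=\int_0^1(\partial_xf)(zx)\dd z,
\end{gather*}
where $h_1$ and $h_2$ are smooth. By Minkowski's inequality, both averages are bounded operators on $H^{n-1}(0,\frac12)$. Hence $\|\vphi\|_{H^n(B)}\le C_n(\|f\|_{H^n}+\|q\|_{H^n})$. We conclude by applying the classical estimate to $-\Delta q=f-QV_-\vphi$, where $QV_-$ is smooth.
\end{proof*}

\begin{vproof}{of Theorem~\ref{thmmod}.}
Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform in $\gamma$. The asymptotic formula $j(x)=C_Nx^\frac{1-N}2\big(\cos(x-\frac{N-1}4\pi)+O(x^{-1})\big)$ and the Riemann--Lebesgue lemma show that
\begin{gather}
\label{equi}
\int_BVb_\lambda^2\dd y=\int_0^1V\dd r+o(1)
\end{gather}
for any bounded radial $V$, and that $\|b_\lambda-b_{\lambda'}\|_{L^2}=o(1)$ if $|\lambda-\lambda'|\le1$. This proves Property~\ref{mod2} for $\gamma_\star$ small. Now let $(p,q)$ be a unit eigenvector of $\cM(\lambda)$:
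\begin{gather}
\label{eig}
L_+p=\lambda q+\sigma p,\qquad L_-q=\lambda p+\sigma q,\qquad |\sigma|\le\lambda^\frac14.
\end{gather}
Testing with $(p,q)$ gives $\|\nabla p\|_{L^2}^2+\|\nabla q\|_{L^2}^2\le C\lambda$. Fix a small $h>0$.
\medskip\\
{\bf Step~1.} $\int_{\{r>1-h\}}(p^2+q^2)\dd y\le Ch+o(1)$, with $C$ independent of $h$.
\\
In this step only, we multiply $p$ and $q$ by $r^\frac{N-1}2$, we add $\frac{(N-1)(N-3)}{4r^2}$ to $V_\pm$, and a prime denotes the derivative with respect to $x=1-r\in(0,\frac12)$. Then~\eqref{eig} holds with $L_\pm=-\partial_x^2+V_\pm$. We have $|V_\pm|\le Cx^{-2}$. We also have $V_\pm'\le C$, because $1/Q$ decreases near $x=0$. The function
\begin{gather*}
H=p'^2+q'^2+2\lambda pq+(\sigma-V_+)p^2+(\sigma-V_-)q^2
\end{gather*}
satisfies $H'=-V_+'p^2-V_-'q^2\ge-C(p^2+q^2)$. Its mean over $(\frac14,\frac12)$ is at most $C\lambda$. Hence $H\le C\lambda$ on $(0,\frac14)$. Moreover,
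\begin{gather*}
2(p'^2+q'^2)=H+\tfrac12(p^2+q^2)''.
\end{gather*}
Let $\chi_h$ be a cut-off function equal to $1$ on $[0,h]$ and to $0$ beyond $2h$. We integrate the last identity against $\chi_{2h}$. There is no contribution from $x=0$, since $(pp'+qq')/x$ is integrable. We get
\begin{gather*}
\int_0^{2h}(p'^2+q'^2)\dd x\le Ch\lambda+C(h).
\end{gather*}
We then test the two equations~\eqref{eig} with $\chi_hq$ and $\chi_hp$, respectively. By Hardy's inequality on $(0,2h)$,
\begin{gather*}
\lambda\int_0^h(p^2+q^2)\dd x\le C\int_0^{2h}(p'^2+q'^2)\dd x+C(h)+C|\sigma|.
\end{gather*}
The claim follows.
\medskip\\
{\bf Step~2.} Proof of Property~\ref{mod1}.
\\
By~\eqref{eig}, both $(-\Delta+\lambda)(p-q)$ and $(-\Delta-\lambda)(p+q)$ have norm at most $C(h)\lambda^\frac14$ in $L^2(B(0,1-\frac h2))$. Testing the first one with $\chi^2(p-q)$, where $\chi$ is a cut-off function, we obtain $p-q=o(1)$ in $L^2(B(0,1-h))$. By~\eqref{agmon}, $p+q$ differs by $o(1)$, in the same space, from a radial solution of $\Delta v+\lambda v=0$. Such a solution is a multiple of $b_\lambda$. With Step~1 and~\eqref{equi}, it follows that $(p,q)$ is at distance at most $C\sqrt h+o(1)$ from $E_\lambda$ or $-E_\lambda$. We choose $h$ small and then $\lambda_\star$ large. Two orthogonal unit vectors cannot both be so close to $\pm E_\lambda$, whence the uniqueness and the simplicity.
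\medskip\\
{\bf Step~3.} Proof of Property~\ref{mod3}, and construction of $\Lambda$.
\\
As long as $|\sigma|<\lambda^\frac14$, the simple eigenvalue $\sigma$ and its eigenvector depend smoothly on $(\lambda,\gamma)$. By Properties~\ref{mod1} and~\ref{mod2},
\begin{gather}
\label{dsigma}
-1\le\partial_\lambda\sigma=-2\langle p,q\rangle\le-1+C\eta\le-\tfrac12,\qquad |\partial_\gamma\sigma-\beta|\le C\eta.
\end{gather}
If $|\sigma(\lambda)|<1$ and $\lambda'$ is as in Property~\ref{mod3}, we may follow $\sigma$ up to $\lambda'$. We find $1<|\sigma(\lambda')|\le1+\frac12\lambda^\frac14<\lambda'^\frac14$, for $\lambda_\star$ large. By Property~\ref{mod1}, $\cM(\lambda')$ has no eigenvalue in $(-1,1)$.

Take $\gamma=0$. Testing with pairs $(f,f)$, we see that the number of negative eigenvalues of $\cM(\lambda)$, which is finite, tends to infinity with $\lambda$. So $0$ is an eigenvalue for some $\lambda\ge\lambda_\star+2$. After reducing $\gamma_\star$, the implicit function theorem and~\eqref{dsigma} provide $\Lambda$ and a unit vector $(p,q)$ in the kernel, with $\langle p,q\rangle>0$. By induction, Lemma~\ref{lemreg} shows that $p$ and $q/Q$ are smooth. Applied to the difference of two such eigenvectors, it also gives the Lipschitz dependence on $\gamma$ in every $H^n(B)$.
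\medskip\\
{\bf Step~4.} $\partial_rp(1)\neq0$, which allows the normalization in Property~\ref{mod4}.
\\
Assume the contrary. There is $h>0$, depending only on $N$, such that the differential equation $L_+\chi=0$ has a positive solution on $[1-h,1]$. Write $p=\chi v$ and $q=Q\vphi$. Then $v(1)=v'(1)=0$, and with~\eqref{phip},
\begin{gather*}
r^{N-1}\chi^2v'=\Lambda\int_r^1z^{N-1}\chi Q\vphi\dd z,\qquad r^{N-1}Q^2\vphi'=\Lambda\int_r^1z^{N-1}\chi Qv\dd z.
\end{gather*}
These relations imply $|\vphi'(r)|\le C\Lambda^2\sup_{[r,1]}|\vphi|$. So if $\vphi(1)=0$, then $q=0$ on $[1-h,1]$. Otherwise we may assume $\vphi(1)>0$. As long as $\vphi>0$ on $(r,1)$, we have there $v'>0$, hence $v<0$, hence $\vphi'<0$ and $\vphi>\vphi(1)$. So these signs persist on $(1-h,1)$.

In both cases $pq\le0$ on $[1-h,1]$. But by Property~\ref{mod1} and~\eqref{equi}, the integral of $pq$ over $\{r>1-h\}$ is at least $\frac h2-C\eta-o(1)>0$. This is a contradiction.
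\end{vproof}

\section{The problem in a fixed ball: the proofs}
\label{secballp}

\begin{vproof}{of Theorem~\ref{thmdiv}.}
We take $\delta\le\eta$ and $\eps_\star\le\eta$. An index $k\ge2$ is called \emph{singular} if $\cM(k\omega)$ has an eigenvalue in $(-1,1)$. All other indices, including $0$ and $1$, are \emph{regular}. If $k\neq k'$ belong to $J_l$, then $\frac l2\le k\le2l$ and $4\le|k-k'|\omega\le\frac14l^\frac14$. By Property~\ref{mod3} of Theorem~\ref{thmmod}, each $J_l$ contains at most one singular index.
\medskip\\
{\bf Step~1.} The estimate of the measure.
\\
Assume that $d_l<2\delta l^{-2}$. Let $v$ be a unit eigenvector of $\cA_l$ whose eigenvalue satisfies $|\sigma|=d_l$. The image of $v$ by $\bigoplus_{k\in J_l}\cM(k\omega)$ has norm $O(\eta)$. Hence $J_l$ contains a singular index $k$, and up to its sign, $v$ is at distance $O(\eta)$ from $E_{k\omega}$, seen as a unit vector of $\cX_k$. Here and below, the constants in $O(\cdot)$ do not depend on $\eta$.

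Divide $\cI$ into at most $Cl$ intervals, on each of which $2l\omega$ varies by at most $1$. Let $\gamma,\gamma'\in\cC$ be two parameters as above, in the same interval and with the same $k$. Primes refer to $\gamma'$. Both $v$ and $v'$ are at distance $O(\eta)$ from $E=E_{k\omega}$. The operator $\cA_l-\cA_l'$ is bounded, with norm $O(l|\gamma-\gamma'|)$. By Properties~\ref{mod2} and~\ref{mod4} of Theorem~\ref{thmmod},
\begin{gather*}
\langle(\cA_l-\cA_l')E,E\rangle=-k(\omega-\omega')+(\gamma-\gamma')(\beta+O(\eta)),\qquad \omega-\omega'=(\gamma-\gamma')(\beta+O(\eta)).
\end{gather*}
Now $k-1\ge\frac l4$, and $\beta\neq0$ by Theorem~\ref{thmbeta}. So if $\eta=\eta(N)$ is small enough,
\begin{gather}
\label{transv}
|\sigma-\sigma'|\ge|\langle(\cA_l-\cA_l')v,v'\rangle|=|\gamma-\gamma'|\,\big|(k-1)\beta+O(\eta l)\big|\ge\frac{|\beta|\,l}8|\gamma-\gamma'|.
\end{gather}
Thus $|\gamma-\gamma'|\le C\delta l^{-3}$. There are at most $Cl^\frac54$ choices of the interval and of $k$, and Property~\ref{div1} follows.
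\medskip\\
{\bf Step~2.} Under the assumption of Property~\ref{div2}, for each fixed $\gamma$, there is a solution such that
\begin{gather}
\label{tame}
\sup_\tau\|\partial_\tau^nZ\|_{L^2(B)}\le C(n,\delta)\big(\|f\|_{C^{n+4}}+\|A\|_{C^{n+12}}\|f\|_{C^4}\big),\qquad n\ge0.
\end{gather}
For a nonnegative sequence $\mathsf x$ on $\mathbb Z$, set $[\mathsf x]_n=\sum_k(1+|k|)^n\mathsf x_k$. We have the elementary bounds
\begin{gather}
\label{conv1}
[\mathsf x*\mathsf y]_n\le C_n\big([\mathsf x]_n[\mathsf y]_0+[\mathsf x]_0[\mathsf y]_n\big),\qquad
\sum_{i\ge1}[\mathsf x^{*i}]_n\le\sum_{i\ge1}i^n[\mathsf x]_n[\mathsf x]_0^{i-1}\le C_n[\mathsf x]_n \ \text{ if } [\mathsf x]_0\le\tfrac12.
\end{gather}
For a function $f=\sum f_l$ with $f_l\in\cX_l$, the notation $[f]_n$ refers to the sequence $\|f_l\|_{L^2}$. Let $A_{kl}:\cX_l\to\cX_k$ be the blocks of $A$, and let $\sa_i=\sup_{k-l=i}\|A_{kl}\|$. Integrations by parts in $\tau$ give $[f]_n\le C_n\|f\|_{C^{n+2}}$ and $[\sa]_n\le C_n\|A\|_{C^{n+2}}$.

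Let $D_k$ be the restriction of $\cA-A+\Pi$ to $\cX_k$. For regular $k$ we have $\|D_k^{-1}\|\le C_0$. For $k=0$ this is the invertibility of $L_+$. For $k=1$ it holds because $\cM(\Lambda)+\Pi$ has no spectrum in $(-1,1)$ and $\omega-\Lambda$ is small.

We define a block matrix $G$ column by column. If $l$ is regular, we set $G_{ll}=D_l^{-1}$. If $l$ is singular, we set $G_{kl}=(\cA_l^{-1})_{kl}$ for $k\in J_l$. All other blocks are $0$. For singular $l$, every $k\in J_l\setminus\{l\}$ is regular, and so
\begin{gather*}
\|G_{ll}\|\le\delta^{-1}l^2,\qquad \|G_{kl}\|\le C_0\sum_{k'}\sa_{k-k'}\|G_{k'l}\|\quad\text{for } k\neq l.
\end{gather*}
For $\eps_\star$ small, iteration gives $\|G_{kl}\|\le\delta^{-1}l^2\sg_{k-l}$, where $\sg=\sum_{i\ge0}(C_0\sa)^{*i}$.

Write $(\cA+\Pi)G=\mathrm{Id}+\cR$. If $l$ is regular, then $\cR_{kl}=A_{kl}D_l^{-1}$. If $l$ is singular, then $\cR_{kl}=0$ for $k\in J_l$. For $k\notin J_l$, we have $\cR_{kl}=\sum_{k'}A_{kk'}G_{k'l}$ and $l^2\le C|k-l|^8$. In all cases,
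\begin{gather*}
\|\cR_{kl}\|\le\sh_{k-l},\qquad \sh_i=C\delta^{-1}(1+|i|)^8(\sa*\sg)_i,\qquad [\sh]_n\le C_n\delta^{-1}\|A\|_{C^{n+10}}.
\end{gather*}
We choose $\eps_\star$ so that $[\sh]_0\le\frac12$, and we set $\wt f=\sum_{i\ge0}(-\cR)^if$ and $Z=G\wt f$. By~\eqref{conv1},
\begin{gather*}
[\wt f]_n\le C_n\big([f]_n+[\sh]_n[f]_0\big),\qquad [Z]_n\le C_n\delta^{-1}\big([\wt f]_{n+2}+[\sg]_n[\wt f]_2\big).
\end{gather*}
This gives~\eqref{tame}. Since $\cA$ is closed, $Z$ belongs to its domain and $(\cA+\Pi)Z=f$.
\medskip\\
{\bf Step~3.} Regularity in space, uniqueness and dependence on $\gamma$.
\\
We have
\begin{gather*}
L_+\Re(Z)+\vi L_-\Im(Z)=f+\vi\omega Z_\tau-AZ-\Pi Z.
\end{gather*}
By~\eqref{tame}, the right-hand side is smooth in $\tau$ with values in $L^2(B)$. So $Z$ is smooth in $\tau$ with values in $H^1_0(B)$, and then so is the right-hand side. We may therefore apply Lemma~\ref{lemreg} repeatedly to all the $\tau$-derivatives of this equation, and we get $Z\in\cZ$. Under the assumed bounds on $f$ and $A$, induction on $i$, starting from~\eqref{tame}, gives
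\begin{gather*}
\sup_\tau\|\partial_\tau^nZ\|_{H^i(B)}\le C_{n,i}K^{n+i+4},\qquad n,i\ge0.
\end{gather*}
Hence $\|Z\|_{C^n}\le C_nK^{n+N+4}$. The operator $\cA+\Pi$ is symmetric on $\cZ$, and we have just shown that its range contains $\cZ$. So it is injective. Finally,
\begin{gather*}
(\cA+\Pi)(Z-Z')=f-f'-(\cA+\Pi-\cA'-\Pi')Z'.
\end{gather*}
The right-hand side is smooth, vanishes on $\partial B$, and its $C^n$ norm is at most $C_n|\gamma-\gamma'|K^{n+N+5}$. The estimate for fixed $\gamma$ applies to this equation, and we obtain $Z=O_K(K^{2N+9})$.
\end{vproof}

\begin{vproof}{of Theorem~\ref{thmdis}.}
{\bf Step~1.} An identity.
\\
Let $g(\tau)$ be real and even, with mean value $g_0$, and let $\theta(\tau)$ be real and odd. Let $\xi$ be the odd periodic solution of $\xi_s=2(g-g_0)$. We set
\begin{gather*}
\phi=\theta-\tfrac14g_sr^2,\qquad \Gamma=\xi w_s+g(y\cdot\nabla w-2w)+\vi\phi w,\\
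\mathbf v=\big(\Gamma,\ \xi\alpha_s+g,\ \xi\nu_s+2g\nu+\theta_s,\ 2g_0\omega\big).
\end{gather*}
We claim that in $\T\times B$,
\begin{gather}
\label{gauge}
D\cF[\mathbf v]=\xi\cF_s+g\,y\cdot\nabla\cF+\vi\phi\cF.
\end{gather}
Let $W^\sharp$ be the derivative of $W$ with respect to $s$ at fixed $w$. Differentiating $\cF$ along the translations in $s$, the dilations $z^{-2}w(\tau,zy)$ and the rotations $e^{\vi z\phi}w$, we get
\begin{gather}
\cL w_s=\cF_s-W^\sharp w,\nonumber\\
\cL(y\cdot\nabla w-2w)=y\cdot\nabla\cF-2\vi w_s-\big(2\nu+2\vi N_\star\alpha_s-\Sigma r^2-6\gamma e^{6\alpha}|w|^2\big)w,\nonumber\\
\label{phase}
\cL(\vi\phi w)=\vi\phi\cF-\phi_sw+2\vi\nabla\phi\cdot\nabla w+\vi(\Delta\phi)w.
\end{gather}
Moreover, $\cL(hY)=h\cL Y+\vi h_sY$ for any real $h(\tau)$. So $\cL\Gamma$ is the right-hand side of~\eqref{gauge} minus $2\vi g_0w_s+\dot Ww$, where
\begin{multline*}
\dot W=\xi\nu_s+2g\nu+\theta_s+\vi N_\star(\xi\alpha_{ss}+2g\alpha_s+g_s)\\
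-\tfrac14(\xi\Sigma_s+4g\Sigma+g_{ss})r^2-6(\xi\alpha_s+g)\gamma e^{6\alpha}|w|^2.
\end{multline*}
Along the last three components of $\mathbf v$, the variations of $w_s$, $\alpha_s$ and $\Sigma$ are, respectively, $2g_0w_s$, $\xi\alpha_{ss}+2g\alpha_s+g_s$ and $\xi\Sigma_s+4g\Sigma+g_{ss}$. These components therefore contribute exactly $2\vi g_0w_s+\dot Ww$ to $D\cF[\mathbf v]$. This proves~\eqref{gauge}.
\medskip\\
{\bf Step~2.} Construction of $\cT Z$.
\\
By~\eqref{ansatz}, we have $\Re(\Gamma)=-g\rho+O(\rho^2)$ and $\Im(\Gamma)=\phi Q+O(\rho^3)$. We determine $g$ and $\theta$ by
\begin{gather*}
g=-\frac{\Re(Z)}\rho,\qquad \phi=\frac{\Im(Z)}Q,\qquad\text{on }\partial B.
\end{gather*}
Then $Y=Z-\Gamma=c_2\rho^2+c_3\rho^3+O(\rho^4)$, where $c_2(\tau)$ is real. The derivatives of $\cF$ with respect to $\alpha$, $\nu$ and $\omega$ are $O(\rho^2)$, and so is $\cL Z$. Since $\cF=\eps\rho^2\Phi$, identity~\eqref{gauge} gives
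\begin{gather*}
\cL Y=-g\,y\cdot\nabla\cF+O(\rho^2)=2\eps g\,\Phi_{|\partial B}\,\rho+O(\rho^2).
\end{gather*}
On the other hand, by~\eqref{defA} and~\eqref{jet}, $\cL Y=\Delta Y-\vi\,\Im(Y)/Q+O(\rho^2)$. Comparing the terms of order $0$ and $1$, we find
\begin{gather}
\label{c3}
c_2=0,\qquad 6\,\Re(c_3)+4\vi\,\Im(c_3)=2\eps g\,\Phi_{|\partial B}.
\end{gather}
We set
\begin{gather}
\label{defT}
\cT Z=(Z-c_3\rho^3,0,0,0)-\mathbf v.
\end{gather}
This variation has the required symmetries, and its first component is smooth and $O(\rho^4)$. By~\eqref{gauge},
\begin{gather*}
D\cF[\cT Z]-\cL Z=-\cL(c_3\rho^3)-\xi\cF_s-g\,y\cdot\nabla\cF-\vi\phi\cF.
\end{gather*}
By~\eqref{c3}, the right-hand side is smooth, is $O(\rho^2)$, and is bilinear in $Z$ and $\eps\Phi$. The construction uses only products, traces, one integration in $\tau$, and a fixed number of derivatives and of divisions by $\rho$. The estimates follow from the rules in Convention~\ref{conv}.
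\end{vproof}

\section{Solitons and breathers: the proofs}
\label{secsbp}

\begin{lem}[\textbf{First approximation}]
\label{lemX0}
There is a family $X_0=(\zeta_0,\cos\tau,\hat\nu_0,\Lambda)$, indexed by $\cI$ and independent of $\eps$, such that all the norms $\|X_0\|_n$ are finite and $\|\Phi(X_0)\|_0\le C\eps$. In addition, at $\eps=0$,
\begin{gather}
\label{cross}
\langle\rho^2\partial_\omega\Phi(X_0),Z_\star\rangle=2\pi\int_Bp_\star q_\star\dd y>0.
\end{gather}
\end{lem}

\begin{proof*}
Take $\eps=0$ and $\omega=\Lambda$. Then $w=Q$, the operator $\cL=-\cA$ is symmetric, and $\cL Z_\star=0$. We apply Theorem~\ref{thmdis} to $Z_\star$. In its proof, $g=-\cos\tau$, $c_3=0$ and $\cE=0$. So by~\eqref{defT}, $\cT Z_\star=(\rho^4\zeta_0,\cos\tau,\hat\nu_0,0)$, with
\begin{gather*}
\rho^4\zeta_0=Z_\star-g(y\cdot\nabla Q-2Q)-\vi\big(\theta-\tfrac14g_sr^2\big)Q.
\end{gather*}
This defines $X_0$. At $\eps=0$, we have $\rho^2\Phi(X_0)=D\cF[\cT Z_\star]=0$, and the bound follows from~\eqref{jet}. Still at $\eps=0$, we get from~\eqref{defF} and~\eqref{phase} that
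\begin{align*}
\omega\rho^2\partial_\omega\Phi(X_0)&=\vi\partial_s(\rho^4\zeta_0)-\vi N_\star g_sQ+\tfrac12g_{ss}r^2Q\\
&=\vi\partial_sZ_\star-\vi g_s\big(y\cdot\nabla Q+\tfrac N2Q\big)+\big(\theta_s+\tfrac14g_{ss}r^2\big)Q
=\vi\partial_sZ_\star-\cL\Big(\vi\big(\theta+\tfrac14g_sr^2\big)Q\Big).
\end{align*}
The last term is orthogonal to $Z_\star$, and $\langle\vi\partial_\tau Z_\star,Z_\star\rangle=2\pi\int_Bp_\star q_\star\dd y$.
\end{proof*}

\begin{lem}[\textbf{Newton step}]
\label{lemnew}
For any small $\delta>0$ there exists $\eps_1>0$ with the following property. Let $X$ be a family indexed by $\cC$ such that $\eps+\|X-X_0\|_{14}\le\eps_1$ and $\|X\|_{14+n}\le C_nK^n$ for all $n$. Assume that $d_l\ge\delta l^{-2}$ for all $l\ge2$, and that $\Phi(X)=O_K(b)$. Then there exists $\dot X$, with the symmetries of $X$, such that
\begin{gather*}
\dot X=O_K(bK^m),\qquad \Phi(X)+D\Phi(X)\dot X=O_K(b^2K^m).
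\end{gather*}
\end{lem}

\begin{proof*}
By~\eqref{jet}, Theorem~\ref{thmdiv} applies if $\eps_1$ is small. Let $Z^1,Z^2\in\cZ$ be the solutions of
\begin{gather*}
(\cA+\Pi)Z^1=e^{N_\star\alpha}\rho^2\Phi(X),\qquad (\cA+\Pi)Z^2=\Psi:=e^{N_\star\alpha}\rho^2\partial_\omega\Phi(X).
\end{gather*}
Then $Z^1=O_K(bK^m)$, $Z^2=O_K(K^m)$ and $\|Z^2\|_{L^2}\le C(\delta)$. We have
\begin{gather*}
\langle Z^2,Z_\star\rangle=\langle\Psi,Z_\star\rangle-\langle Z^2,\cA Z_\star\rangle,\qquad \|\cA Z_\star\|_{L^2}\le C\eps_1.
\end{gather*}
By~\eqref{cross}, $\langle Z^2,Z_\star\rangle$ is bounded from below by a positive constant if $\eps_1$ is small. Set
\begin{gather*}
\varpi=-\frac{\langle Z^1,Z_\star\rangle}{\langle Z^2,Z_\star\rangle},\qquad Z=e^{-N_\star\alpha}(Z^1+\varpi Z^2).
\end{gather*}
Since $\Pi(Z^1+\varpi Z^2)=0$, we have $\cL Z=-\rho^2(\Phi+\varpi\,\partial_\omega\Phi)$. Let $\cT Z=(\dot w,\dot\alpha,\dot\nu,\dot\omega)$ be given by Theorem~\ref{thmdis}, and set $\dot X=(\dot w/\rho^4,\dot\alpha,\dot\nu,\eps\dot\omega+\varpi)$. By~\eqref{ansatz},
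\begin{gather*}
D\Phi(X)\dot X=\rho^{-2}D\cF[\cT Z]+\varpi\,\partial_\omega\Phi=-\Phi+\cE.
\end{gather*}
The estimates are those of Theorem~\ref{thmdis}, with a larger $m$.
\end{proof*}

\begin{vproof}{of Theorem~\ref{thmmain}.}
Let $m$ be given by Lemma~\ref{lemnew}, and set
\begin{gather*}
M=10(m+5),\qquad K_0=\eps^{-\frac1{M+1}},\qquad K_{i+1}=K_i^\frac32.
\end{gather*}
We use the usual smoothing operators $\mathsf S_K$: a radial extension across $\partial B$, followed by the convolution at scale $1/K$ with a Schwartz kernel, even in $\tau$ and radial in $y$, whose Fourier transform equals $1$ near $0$. They act only in $\tau$ on $\hat\alpha$ and $\hat\nu$, and as the identity on $\omega$. They preserve the symmetries, and
\begin{gather*}
\|\mathsf S_Kf\|_{k+n}\le C_{k,n}K^n\|f\|_k,\qquad \|f-\mathsf S_Kf\|_k\le C_{k,n}K^{-n}\|f\|_{k+n}.
\end{gather*}
The number $\delta$ is fixed, and $\eps$ is small with respect to it, so that $K_0$ is large.
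\medskip\\
{\bf Step~1.} The iteration.
\\
We start from $X_0$ and $\cC_0=\cI$. Given $X_i$ on the closed set $\cC_i$, we define
\begin{gather*}
\cC_{i+1}=\big\{\gamma\in\cC_i;\ d_l(X_i)\ge(1+2^{-i})\delta l^{-2}\text{ for all } l\ge2\big\},\qquad
X_{i+1}=X_i+\mathsf S_{K_{i+1}}\dot X_i,
\end{gather*}
where $\dot X_i$ is given by Lemma~\ref{lemnew} on the closed set $\cC_{i+1}$, with $K=K_i$. We prove by induction that
\begin{gather}
\label{ind}
b_i:=\|\Phi(X_i)\|_0\le K_i^{-M},\qquad \|\dot X_k\|_{14}\le K_k^{-\frac M2}\quad\text{for } k<i.
\end{gather}
For $i=0$ this is Lemma~\ref{lemX0}. Assume~\eqref{ind}. Summing the increments, we obtain
\begin{gather}
\label{low}
\|X_i-X_0\|_{14}\le CK_0^{-\frac M2}\le\eps^\frac13,\qquad \|X_i\|_{14+n}\le C_nK_i^n\quad\text{for all } n,
\end{gather}
with constants which depend only on $X_0$ and on the smoothing operators. By~\eqref{jet}, $\Phi(X_i)=O_{K_i}(1)$. The interpolation inequality $\|f\|_n\le C_n\|f\|_0^{9/10}\|f\|_{10n}^{1/10}$ then gives $\Phi(X_i)=O_{K_i}(b_i^{9/10})$. By Lemma~\ref{lemnew},
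\begin{gather}
\label{incr}
\|\dot X_i\|_n\le C_nb_i^\frac9{10}K_i^{n+m}\quad\text{for all } n.
\end{gather}
Since $\frac25M>m+14$, this implies $\|\dot X_i\|_{14}\le K_i^{-M/2}$. By Taylor's formula, for any $n$,
\begin{align}
b_{i+1}&\le\|\Phi(X_i)+D\Phi(X_i)\dot X_i\|_0+C\|\dot X_i\|_2^2+C\|\dot X_i-\mathsf S_{K_{i+1}}\dot X_i\|_2\nonumber\\
\label{rec}
&\le Cb_i^\frac95K_i^{2m+4}+C_nK_i^{m+2-\frac n2}.
\end{align}
We have $\frac95M-2m-4>\frac32M$. Taking $n=4M$, we get $b_{i+1}\le K_{i+1}^{-M}$. This closes the induction.
\medskip\\
{\bf Step~2.} The set $\cC=\bigcap_i\cC_i$ satisfies $|\cI\setminus\cC|\le C\delta$.
\\
Let $i\ge1$, $\gamma\in\cC_i$ and $2\le l\le2^i$. The distance from $0$ to the spectrum of a self-adjoint operator changes by at most the norm of a bounded symmetric perturbation. So for $K_0$ large,
\begin{gather*}
|d_l(X_i)-d_l(X_{i-1})|\le Cl\|X_i-X_{i-1}\|_2\le ClK_{i-1}^{-\frac M2}\le2^{-i}\delta l^{-2}.
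\end{gather*}
Thus only the indices $l>2^i$ can remove a parameter from $\cC_i$, and this is also true for $i=0$. By Property~\ref{div1} of Theorem~\ref{thmdiv},
\begin{gather*}
|\cC_i\setminus\cC_{i+1}|\le C\delta\sum_{l>2^i}l^{-\frac74}\le C\delta\,2^{-\frac{3i}4},
\end{gather*}
with $C$ independent of $\delta$. We sum over $i$.
\medskip\\
{\bf Step~3.} Convergence in $C^\infty$.
\\
Assume that $b_i=O(K_i^{-M'})$ as $i\to\infty$, for some $M'\ge M$. We have $\frac95M'-2m-4\ge\frac32(M'+1)$. So~\eqref{rec}, with $n$ large, gives $b_i=O(K_i^{-M'-1})$. Hence $b_i$ decays faster than any power of $K_i$. By~\eqref{incr}, for $\gamma\in\cC$ the sequence $X_i$ converges in every $C^n$. Its limit satisfies $\Phi(X)=0$ and, by~\eqref{low}, $\|X-X_0\|_{C^{14}}\le\eps^{1/3}$.
\medskip\\
{\bf Step~4.} Return to the original variables.
\\
Define $u$ by~\eqref{ansatz} and~\eqref{lens} for $|x|\le R(t)$, and set $u=0$ and $U=0$ elsewhere. The function $w/\rho^2$ is smooth and does not vanish on $\T\times\overline B$. So $u\neq0$ for $|x|<R(t)$, and $u$ vanishes together with its first derivatives on $|x|=R(t)$. Therefore $u\in W^{2,\infty}(\R\times\R^N)$, and~\eqref{nlsg} holds almost everywhere. We have $u(t+T)=e^{\vi\theta}u(t)$, with
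\begin{gather*}
T=\frac1\omega\int_0^{2\pi}e^{2\alpha}\dd\tau,\qquad \theta=-\frac1\omega\int_0^{2\pi}\nu\dd\tau.
\end{gather*}
Finally, $\alpha=\eps\cos\tau+O(\eps^{4/3})$, $\omega=\Lambda+O(\eps^{1/3})$ and $\tau=2\pi t/T+O(\eps)$. Since the extension of $Q$ belongs to $W^{2,\infty}(\R^N)$, we obtain~\eqref{main1}. In particular, $R$ is not constant.
\end{vproof}

\begin{vproof}{of Theorem~\ref{thmA}.}
Apply Theorem~\ref{thmmain} with $\delta=2^{-n}$ and with a sequence $\eps_n\to0$ of admissible amplitudes. By the Borel--Cantelli lemma, almost every $\gamma\in\cI$ belongs to all but finitely many of the corresponding sets. Let $R_\star$ be defined by $|\kappa|a^2R_\star^6=\gamma_\star$. The map $R_0\mapsto\gamma=\kappa a^2R_0^6$ is a diffeomorphism from $(0,R_\star)$ onto a subinterval of $\cI$. We conclude by the scaling at the beginning of Section~\ref{secsb}, with $S(x)=aR_0^2Q_\gamma(x/R_0)$.
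\end{vproof}

\section{Application to the long time behavior}
\label{secapp}

Asymptotic stability of a soliton requires at least the following: for every solution starting close to it, there is a path $x(t)$ such that $|u(t,\cdot+x(t))|$ converges in $L^2_{\mathrm{loc}}(\R^N)$ to a nonzero limit, namely the modulus of a solitary wave. Resolution into solitary waves which move apart, plus radiation, requires the same property for every solution which does not disperse. Both fail for~\eqref{nls}.

\begin{thm}[\textbf{No asymptotic stability and no soliton resolution}]
Let $N\ge1$, $a>0$ and $\kappa\in\R\setminus\{0\}$. For almost every $R_0\in(0,R_\star)$, every neighborhood in $H^1(\R^N)\cap L^1(\R^N)$ of the profile $S$ of Theorem~$\ref{thmA}$ contains the initial value of a global solution $u$ to~\eqref{nls} with the following properties.
\begin{enumerate}
\item
The support of $u(t)$ stays in a fixed ball, and $\|u(t)\|_{L^2(\R^N)}$ is a positive constant.
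\item
There is no path $x(t)$ such that $|u(t,\cdot+x(t))|$ has a nonzero limit in $L^2_{\mathrm{loc}}(\R^N)$ as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof*}
Let $u$ be the solution $u_n$ of Theorem~\ref{thmA}, with $n$ large, multiplied by a suitable constant of modulus $1$. The supports are uniformly bounded, so $u(0)$ belongs to the given neighborhood. The mass is conserved, as is seen by testing the equation with $\vi u$.

Assume that $|u(t,\cdot+x(t))|$ converges to some $v\neq0$, and fix $t\in\R$. We have $|u(t+kT_n)|=|u(t)|$ for any integer $k$. Since $v\neq0$, the sequence $(x(t+kT_n))_{k\ge0}$ is bounded. Passing to a subsequence, we find that $v$ is a translate of $|u(t)|$. So $\supp v$ is a ball of radius $R_n(t)$, for every $t$. This is impossible, because $R_n$ is not constant.
\end{proof*}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AS}
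M.~Abramowitz and I.~A. Stegun.
\newblock {\em Handbook of Mathematical Functions}.
\newblock National Bureau of Standards, Washington, 1964.

\bibitem{Ag}
S.~Agmon.
\newblock Spectral properties of Schr\"odinger operators and scattering theory.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{Al}
S.~Alinhac.
\newblock Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels.
\newblock {\em Comm. Partial Differential Equations}, 14:173--230, 1989.

\bibitem{AKT}
H.~Arod\'z, P.~Klimas, and T.~Tyranowski.
\newblock Compact oscillons in the signum-Gordon model.
\newblock {\em Phys. Rev. D}, 77:047701, 2008.

\bibitem{BBHM}
P.~Baldi, M.~Berti, E.~Haus, and R.~Montalto.
\newblock Time quasi-periodic gravity water waves in finite depth.
\newblock {\em Invent. Math.}, 214:739--911, 2018.

\bibitem{BD12}
P.~B\'egout and J.~I. D\'iaz.
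\newblock Localizing estimates of the support of solutions of some nonlinear Schr\"odinger equations --- The stationary case.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 29:35--58, 2012.

\bibitem{BD14}
P.~B\'egout and J.~I. D\'iaz.
\newblock Self-similar solutions with compactly supported profile of some nonlinear Schr\"odinger equations.
\newblock arXiv:1301.0715.

\bibitem{BD}
P.~B\'egout and J.~I. D\'iaz.
\newblock On the compactness of the support of solitary waves of the complex saturated nonlinear Schr\"odinger equation and related problems.
\newblock arXiv:2501.07181.

\bibitem{BD25}
P.~B\'egout and J.~I. D\'iaz.
\newblock Solutions with expanding compact support of saturated Schr\"odinger equations: self-similar solutions.
\newblock arXiv:2506.04691.

\bibitem{BB}
M.~Berti and P.~Bolle.
\newblock Cantor families of periodic solutions for completely resonant nonlinear wave equations.
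\newblock {\em Duke Math. J.}, 134:359--419, 2006.

\bibitem{Bo}
J.~Bourgain.
\newblock On the compactness of the support of solutions of dispersive equations.
\newblock {\em Internat. Math. Res. Notices}, (9):437--447, 1997.

\bibitem{Br}
H.~Brezis.
\newblock Solutions of variational inequalities, with compact support.
\newblock {\em Uspehi Mat. Nauk}, 29(2):103--108, 1974.

\bibitem{CL}
E.~A. Carlen and M.~Loss.
\newblock Sharp constant in Nash's inequality.
\newblock {\em Internat. Math. Res. Notices}, (7):213--215, 1993.

\bibitem{CW}
W.~Craig and C.~E. Wayne.
\newblock Newton's method and periodic solutions of nonlinear wave equations.
\newblock {\em Comm. Pure Appl. Math.}, 46:1409--1498, 1993.

\bibitem{HM}
B.~Harrop-Griffiths and J.~L. Marzuola.
\newblock Local well-posedness for a quasilinear Schr\"odinger equation with degenerate dispersion.
\newblock arXiv:2004.04134.

\bibitem{IPT}
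G.~Iooss, P.~I. Plotnikov, and J.~F. Toland.
\newblock Standing waves on an infinitely deep perfect fluid under gravity.
\newblock {\em Arch. Ration. Mech. Anal.}, 177:367--478, 2005.

\bibitem{KPV}
C.~E. Kenig, G.~Ponce, and L.~Vega.
\newblock On unique continuation for nonlinear Schr\"odinger equations.
\newblock {\em Comm. Pure Appl. Math.}, 56:1247--1262, 2003.

\bibitem{RK}
P.~Rosenau and E.~Kashdan.
\newblock Compactification of nonlinear patterns and waves.
\newblock {\em Phys. Rev. Lett.}, 101:264101, 2008.

\bibitem{SY}
J.~Satsuma and N.~Yajima.
\newblock Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media.
\newblock {\em Progr. Theoret. Phys. Suppl.}, 55:284--306, 1974.

\bibitem{Si}
I.~M. Sigal.
\newblock Non-linear wave and Schr\"odinger equations. I. Instability of periodic and quasiperiodic solutions.
\newblock {\em Comm. Math. Phys.}, 153:297--320, 1993.

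\bibitem{SW}
A.~Soffer and M.~I. Weinstein.
\newblock Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations.
\newblock {\em Invent. Math.}, 136:9--74, 1999.

\bibitem{Ta}
T.~Tao.
\newblock Why are solitons stable?
\newblock {\em Bull. Amer. Math. Soc.}, 46:1--33, 2009.

\bibitem{Ze}
E.~Zehnder.
\newblock Generalized implicit function theorems with applications to some small divisor problems. I.
\newblock {\em Comm. Pure Appl. Math.}, 28:91--140, 1975.

\end{thebibliography}

\end{document}
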